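# Non-local Adiabatic Response of an Interacting Disordered Magnet: A Proof of the Logarithmic Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** A local perturbation applied to a localized system over a time $\tau$ is predicted to move conserved charge a distance $\sim\ln\tau$. With interactions, this prediction rests on a phenomenological picture of many-body localization. We prove it, with upper and lower bounds of the same order, for the ground state of the strongly disordered transverse-field Ising ferromagnet in every dimension. When one field is slowly reversed, the nearby spins follow their instantaneous ground state, and the conserved parity is deposited on rare regions at a distance of order $\ln\tau$. When the field keeps its sign, the response is local. The result holds at fixed interaction strength, allows the thermodynamic limit to be taken first, and assumes nothing about local integrals of motion or level statistics.

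---

Localization suggests that acting on one site of a disordered insulator leaves distant sites alone. Khemani, Nandkishore and Sondhi (KNS) [1] found that slow action is an exception. A level swept through the spectrum meets avoided crossings with distant levels, so a ramp of duration $\tau$ rearranges charge in a "zone of disturbance" of radius $\sim\ln\tau$. They supported this law with estimates and numerics for free fermions. They extended it to interacting systems by assuming local integrals of motion [2].

The accompanying statistical orthogonality catastrophe has since been studied numerically [3] and proved for free fermions [4]. De Roeck, Elgart and Fraas proved a local adiabatic theorem and eigenvector hybridization for single-particle Hamiltonians [5]. With interactions, Toniolo and Bose showed that a logarithmic light cone, if present, survives a local drive [6]. Such light cones have been established in chains at low energy [7], and at all energies under a level-statistics assumption or with heavy-tailed weak links [8]. These interacting results bound the zone only from above, and do not show that any charge moves. In dimension $d\ge2$, many-body localization is moreover expected to be unstable [9].

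We obtain three results for an interacting microscopic model in any dimension. (a) The disturbance is confined to a radius $C\ln\tau$. (b) If the driven field changes sign, the conserved charge is carried at least a distance of order $\ln\tau$. (c) Otherwise the system follows its ground state. To our knowledge, (b) is the first proof of the KNS effect with interactions.

**Model and Main Result –** Let $B_r=\{x\in\mathbb Z^d:|x|\le r\}$, in the maximum norm. With Pauli matrices $X_x,Z_x$ on $B_L$, consider

$$H(v)=-\sum_{x\ne0}h_xZ_x-vZ_0-\sum_{\langle xy\rangle}J_{xy}X_xX_y .\tag{1}$$

Bonds join nearest neighbors. In $d=1$ they also join next-nearest neighbors, so that the model is interacting in every dimension. All parameters are independent, with $h_x$ uniform on $[-W,W]$ and $J_{xy}$ uniform on $[J/2,J]$. The conserved charge is the parity $\prod_xZ_x$.

The field at the origin follows a monotone $C^2$ ramp $v(s)$, with $s=t/\tau\in[0,1]$ and $v(0)v(1)\neq0$. Let $\Omega_0,\Omega_1$ be the initial and final ground states, and let $\Psi_\tau$ be the state evolved from $\Omega_0$. Define $D_\tau(r)\in[0,1]$ as the trace distance between the reduced states of $\Psi_\tau$ and $\Omega_0$ outside $B_r$. It measures how well any experiment beyond radius $r$ can detect the drive.

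**Theorem.** *Fix $d\ge1$ and a sufficiently large $W/J$. There are $C,c>0$ such that the following hold as $\tau\to\infty$, uniformly in $L\ge2C\ln\tau$.*

*(a) $D_\tau(C\ln\tau)\to0$ in probability.*

*(b) Suppose $v$ changes sign, and fix $\delta>0$. With probability at least $1-C\delta^c-o(1)$,*
$$D_\tau(\delta\ln\tau)=1-o(1),$$
*and the reduced states of $\Psi_\tau$ and $\Omega_1$ inside $B_{\delta\ln\tau}$ differ by $o(1)$.*

*(c) If $v$ keeps its sign, then $|\langle\Omega_1|\Psi_\tau\rangle|\to1$ in probability.*

The mechanism is as follows. At $v=0$ the ground state changes parity, but the evolving state cannot. It is left with an excitation at the origin whose energy grows with $|v|$. This level crosses the low-lying levels of rare regions one after another, as in the Demkov–Osherov problem [10]. We show that very distant crossings are passed diabatically, and that one crossing at distance of order $\ln\tau$ is wide enough to stop the ascent.

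*Conventions –* Set $J=1$. Conjugation by $X_x$ reverses only the field at $x$, so we take $h_x>0$ and $v(0)>0$. Put $\ell=\ln\tau$ and

$$a=\tfrac1{10d},\quad\kappa=\tfrac1{300d^2},\quad w=\ell^a,\quad\varepsilon=\ell^{-d+\kappa/4},\quad\gamma=e^{-\ell^{a/3}} .$$

We use the boxes $\Lambda'=B_{A\ell}$ and $\Lambda=B_{4A\ell}$, where $A$ is a large constant. The symbol $\eta_k$ denotes any bound of the form $\exp(\ell^{o(1)}-ck)$, and $\eta$ any bound $e^{-cw}$. Constants change from line to line, but the decay rates $c$ do not depend on $A$ or $\delta$. "With high probability" means with probability tending to one.

**Locality in Imaginary Time –** A subsystem is a set of sites together with the bonds among them. For positive fields its ground state $\psi$ is even, and is positive in the basis $X_x=\sigma_x=\pm1$. The measure $\pi=\psi^2$ is the law of one time slice of an Ising ferromagnet on (sites)$\times\mathbb R$. Imaginary-time evolution acts on $f(\sigma)\psi$ through the Markov semigroup $P_t$ of successive slices [11]. Unless marked otherwise, $\psi$ and $\pi$ refer to the initial field $v(0)$. A superscript $v$ refers to the field $|v|$, and estimates uniform in $v$ extend to $v=0$ by continuity.

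We use two standard facts.

- The lowest excitation is odd. Indeed, for any $f$ the functions $C\sum_x\sigma_x\pm f$ are increasing for large $C$. The FKG inequality then bounds the connected autocorrelation of $f$ by that of $C\sum_x\sigma_x$.
- By Griffiths' inequalities, the gap can only decrease when sites are added or fields are lowered. The trial state $X_x\psi$ shows that it is at most $2h_x$.

We compare with the percolation process in which line $x$ is cut at rate $h_x$, and bridges appear on each bond at rate $2$. The next lemma is a form of disagreement percolation [12].

**Lemma 1.** *Take two space-time Ising models, possibly with pinned spins, whose pins and couplings differ only within a set $E$. Their laws on a set $F$ differ in total variation by at most the probability that percolation connects $E$ to $F$. Lines pinned identically in both models may be deleted from the percolation.*

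*Proof.* Discretize time and use the random-cluster representation. Given the other edges, an edge is open with at most its Bernoulli probability, whatever the pins. Explore the Bernoulli cluster of $E$ edge by edge, sampling both models with the same uniform variables. All edges leaving this cluster are closed in both models. Their conditional laws outside it therefore coincide. A commonly pinned vertex can be split into one copy for each incident edge, so it transmits no connection. ∎

The rare regions are controlled by the following statement, proved in the Supplementary Material. Write $\mathcal S^k$ for the $k$-neighborhood of a set $\mathcal S$.

**Proposition 2.** *With high probability there is a set $\mathcal S\subset\Lambda$ of soft sites, containing $0$, with the properties below. We call the connected components of $\mathcal S^w$ cells, and their intersections with $\mathcal S^{w/2}$ cores.*

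*(P1) $|\mathcal S|\le\ell^{(2d+1)\kappa}$. Soft sites within $4w$ of the origin are within $\ell^{o(1)}$ of it. For any given finite family of boxes whose faces are at distance of order $\ell$ from the origin, no soft site is within $2w$ of a face.*

*(P2) If $|v|\ge1/\ell$, the cluster of any space-time point reaches spatial distance $k$ within $\Lambda$ with probability at most $\eta_k$. For paths stopped on reaching the origin, this holds for every $v$.*

*(P3) On $\Lambda\setminus\mathcal S$, a time slab of thickness $t$ is crossed with probability at most $\exp(\ell^{o(1)}-t/T_0)$, where $T_0=\ell^{d-\kappa/2}$.*

*(P4) On the origin cell, the slab-crossing probability decays in $t$ at rate at least $\min(|v|,1)\ell^{-1/4}$. With the origin deleted, the rate is at least $\ell^{-1/4}$. On any other cell it is at least $\ell^{-d-1}$.*

We work on this event from now on. We also assume $\min_{\Lambda\setminus0}h_x\ge\ell^{-d-1}$, which holds with high probability.

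Let $\Pi_B$ project onto the vectors $f(\sigma_B)\psi$, and write $\Pi_r=\Pi_{B_r}$. Let $\mathcal H$ be $H(v)$ minus the ground energy at $v(0)$. The next lemma holds in subsystems of $\Lambda$. It also holds in $B_L$ when one of the two separated sets lies in $\Lambda$ together with its $k$-neighborhood.

**Lemma 3.** *(i) $\Pi_{r+k}$ is within $\eta_k$ of an operator supported outside $B_r$.*

*(ii) If $B\supset B_k$, then $\|\Pi^v_B-\Pi_B\|\le\eta_k$.*

*(iii) If $f$ depends only on spins at distance at least $k$ from a region, the normalized states $f\psi$ and $\psi$ agree on that region to within $\eta_k$.*

*(iv) Let two systems agree within distance $k\ge w/4$ of a set $B$, the first lying in $\Lambda$. Assume $0\in B$ if they contain the origin. Then, for functions $f,g$ of $\sigma_B$,*

$$\begin{aligned}|\langle f\psi'|g\psi'\rangle-\langle f\psi|g\psi\rangle|&\le\eta_k\|f\psi\|\|g\psi\|,\\ \|\mathcal H'f\psi'-g\psi'\|&\le2\|\mathcal Hf\psi-g\psi\|+\eta_k\|f\psi\|.\end{aligned}\tag{2}$$

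*Proof.* The projector $\Pi_B$ reads $\sigma_B$ and projects the remaining spins onto $\chi=\sqrt{\pi(\cdot|\sigma_B)}$. Changing this conditional law by $p$ in total variation changes $\chi$ by at most $\sqrt{2p}$. Lemma 1 and (P2) now give (i) and (ii).

For (iii), the reduced state is a mixture of the vectors $\chi$, with $B$ the complement of the region. Up to $\eta_k$, these vectors depend only on the spins within $k/2$ of the region. The law of those spins changes by at most $\eta_k$ under the weight $|f|^2$.

For (iv), let $\sigma^x$ be $\sigma$ with spin $x$ flipped, and put $c_x=\psi(\sigma^x)/\psi(\sigma)$. The eigenvalue equation gives $h_xc_x\le C|\Lambda|$. Hence

$$\pi(\sigma_x\mid\text{any other spins})\ge\ell^{-C}.\tag{3}$$

By Lemma 1, such a probability changes only by a *factor* $1+O(\eta_k)$ when the system or the conditioning is altered at distance $k/2$. Multiplying over sites gives $\pi'/\pi=1+O(\eta_k)$ for the marginals on $B^{k/2}$. Likewise, $c_x$ and $c_x'$ both equal, up to such a factor, one function of the spins within $k/2$ of $x$. With $f^x(\sigma)=f(\sigma^x)$ we have

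$$\mathcal Hf\psi=\Big[\sum_{x\in B}h_xc_x(f-f^x)-(v-v(0))\,c_0f^0\Big]\psi ,\tag{4}$$

and (2) follows. ∎

If $\Pi_B\phi=f\psi$, we call $f\psi'$ the *transplant* of $\phi$ through $B$. Transplanting preserves parity.

**The Low-Lying Spectrum –** Let $\Gamma\subset\Lambda$ be one of the boxes in (P1). Let $\Gamma^\circ$ be the subsystem formed by its cells, which are mutually decoupled. In either system, let $Q$ project onto energies at most $3\varepsilon$ above the ground state. We claim that for all $v$ and $k\le w$,

$$\|(1-\Pi_{\mathcal S^k})Q\|\le\eta_k .\tag{5}$$

To see this, start the Markov process from two configurations that agree on $\mathcal S^k$, and take $T=kT_0$. A percolation path from their disagreement to time $T$ must either travel distance $k$ to reach $\mathcal S$, or cross the slab avoiding $\mathcal S$. By Lemma 1, (P2) and (P3), the operator $(1-\Pi^v_{\mathcal S^k})P_T$ has norm at most $\eta_k$ on $L^\infty$. Its norm on $L^1(\pi^v)$ is at most $2$, so interpolation gives a bound $\eta_k$ on $L^2$. Inverting $P_T$ on the range of $Q$ costs $e^{3\varepsilon T}=e^{o(k)}$. Lemma 3(ii) then gives (5). Negative $v$ is included because $X_0$ commutes with these projectors.

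For a suitable $k=\ell^{o(1)}$, the right side of (5) is below $1/2$. The number of levels is therefore at most

$$N=\exp(\ell^{(2d+2)\kappa}).$$

Fixed powers of $N$, $1/\gamma$ and $\ell$ can all be absorbed into $\eta$.

Now take $k=w/2$. By (2) and (5), transplanting through the cores carries low-energy eigenvectors of either system to approximate eigenvectors of the other. These are almost orthonormal, and all errors are at most $\eta$. By the min–max principle, the ordered levels of $\Gamma$ and $\Gamma^\circ$ below $2\varepsilon$ agree to within $\eta$ in each parity sector. Groups of levels isolated by $\gamma/3$ have spectral subspaces that transplant into each other to within $\eta$.

The eigenstates of $\Gamma^\circ$ are products over cells. Label the excitation energies of a non-origin cell $j$ by $0=\omega_{j,0}<\omega_{j,1}\le\dots$. Lemma 1 and (P4) give $\omega_{j,1}\ge\ell^{-d-1}$. A multi-index $\mathbf n$ has energy $E_{\mathbf n}=\sum_j\omega_{j,n_j}$, and its *support* is the set of excited cells.

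A transplanted product state has the form $f_0\prod_jf_j\,\psi$, where $j$ runs over the support. Each factor depends on one core, with $f_0$ belonging to the origin. Each $f_j$ has mean zero in its cell, because excited states are orthogonal to the ground state. The ratio estimate in the proof of Lemma 3 therefore gives the following.

> **(∗)** If the support has a cell outside $B_r$, and no cell of the support comes within $w$ of the boundary of $B_r$, then $\Pi_r$ annihilates the transplanted state up to $\eta$.

Here $B_r$ is understood to contain the origin cell.

*The origin cell –* At $v=0$ the spin $\sigma_0$ is conserved. The origin cell then has a ground doublet of opposite parities, with a gap at least $\ell^{-1/4}$ above it by (P4). For $|v|\le\ell^{-1/4}/4$, its third level therefore stays at least $\ell^{-1/4}/2$ above the ground state. For larger $|v|$, (P4) gives a gap of at least $\ell^{-1/2}/4$.

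The origin cell thus has at most one excited level below $3\varepsilon$, and that level is odd. Its gap $\Delta(|v|)$ is continuous and nondecreasing, vanishes at $v=0$, and is much larger than $\varepsilon$ at the end of the ramp.

*Absence of resonances –* With high probability, for multi-indices built from levels below $3\varepsilon$,

$$|E_{\mathbf n}-E_{\mathbf n'}|\ge\gamma\quad\text{whenever the supports differ.}\tag{6}$$

To prove this, first fix a deterministic candidate for $\mathcal S$ and two multi-indices. Choose a cell $j$ excited in only one of them. Multiplying all parameters of this cell by $e^\zeta$ multiplies its levels by $e^\zeta$. It changes the law of the parameters by at most $C\zeta|\Lambda|$ in total variation. So $\ln\omega_{j,n_j}$ falls in a given interval of length $\zeta$ with probability at most $C\zeta|\Lambda|$.

Condition on the other cells. A violation of (6) with $\omega_{j,n_j}\ge\ell^{-d-1}$ then has probability at most $\gamma\ell^C$. There are at most $\exp(C\ell^{(4d+3)\kappa})$ choices of $\mathcal S,\mathbf n,\mathbf n'$. Since $(4d+3)\kappa<a/3$, a union bound proves (6).

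*The level diagram –* The evolving state is even. For $v\ge0$, the lowest even level is isolated by at least $\ell^{-d-1}-\eta$. For $v<0$, the even states of $H(v)$ are $X_0$ times the odd states of $H(|v|)$. Their low energies above the ground state are, up to $\eta$,

$$\Delta(|v|)+E_{\mathbf n}\quad(\mathbf n\text{ even}),\qquad\qquad E_{\mathbf n}\quad(\mathbf n\text{ odd}).\tag{7}$$

We call the level $\Delta$, with $\mathbf n=0$, the *driven level*. It continues the lowest even level from $v\ge0$. The other levels of the first family lie at least $\ell^{-d-1}$ above it.

We call the second family *trap levels*. Group the trap levels of $\Lambda$ into *bands* by linking those less than $\gamma$ apart. By (6), the levels of a band share one support. Each band has width at most $N\gamma\ll\ell^{-d-1}$.

**Adiabatic Following in a Large System –** The gap of $B_L$ closes as $L\to\infty$. To compare it with a finite box for a time $\tau$, we need errors much smaller than $1/\tau$, and $\eta$ is too large. The next lemma supplies this accuracy.

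**Lemma 4.** *Let $\Gamma$ be $\Lambda$ or $\Lambda'$, with radius $R$. For $s\in[s_1,s_2]$, suppose a group of even levels of $\Gamma$ lies less than $\varepsilon/2$ above the ground state and is isolated from the other even levels by $\gamma/3$. Suppose its supports and the origin cell lie in $B_r$, with $r\le R/4$. Then its spectral projector $Q(s)$ obeys*

$$\|(1-\Pi_{r+k})Q\|\le e^{o(\ell)-ck}.\tag{8}$$

*For large $A$, a unit vector in the range of $Q(s_1)$ evolves in $\Gamma$ to within $\tau^{-1/2}$ of the range of $Q(s_2)$. On such vectors, transplanting to $B_L$ through $B_{R/2}$ commutes with the evolution generated by $\mathcal H$, up to $\tau^{-1/2}$.*

*Proof.* Call an operator $O$ *banded* if its norm is $e^{o(\ell)}$ and

$$\|(1-\Pi_{r+k})O\,\Pi_r\|\le e^{o(\ell)-ck}\quad\text{for all }r,k\ge0 .$$

A product of a fixed number of banded operators is banded. Equation (4) shows that $\mathcal H$ and $Z_0$ are banded.

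Let $E_0$ be the ground energy of $H=H(v)$ on $\Gamma$. For all $t\ge0$,

$$\|(1-\Pi_{r+k})e^{-t(H-E_0)}\Pi_r\|\le\eta_k.\tag{9}$$

Indeed, Lemma 1 and (P2) bound the influence of initial spins outside $B_{r+k}$ on the spins in $B_r$ at time $t$. Interpolating as in (5) proves (9) with $\Pi^v$ in place of $\Pi$. To return to $\Pi$, apply Lemma 3(ii) at the radii $r+k/3$ and $r+2k/3$.

*Step 1: the resolvent is banded.* Set $T=\lambda/\varepsilon$, with $\lambda=\ell^{2a/3}$, and $K=e^{-T(H-E_0)}$. Call a radius *free* if it is farther than $w$ from every cell. Only $o(\ell)$ radii are not free.

At a free radius $r$, the projector $\Pi_r$ fixes or annihilates each transplanted product state up to $\eta$, by (∗). An eigenvector below $2\varepsilon$ is within $\eta$ of a combination of such states whose energies match its own to within $\eta$. So $\Pi_r$ maps it to an approximate eigenvector of the same energy. On the remaining eigenvectors $K\le e^{-2\lambda}$. Hence

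$$\|[K,\Pi_r]\|\le3e^{-2\lambda}.$$

We now use the Combes–Thomas method [13] with the weight $\hat r=\sum_{r\text{ free}}(1-\Pi_r)$. Blocks of $K$ that change $\hat r$ by $k\ge1$ have norm at most $\min(3e^{-2\lambda},\eta_{k-1})$. Using $\min(x,y)\le x^{4/5}y^{1/5}$, we get for a small constant $\beta>0$

$$\|e^{\beta\hat r}Ke^{-\beta\hat r}-K\|\le e^{-3\lambda/2}.\tag{10}$$

Restrict to the even sector. Let $z$ lie on a contour surrounding the group at distance $\gamma/7$, with energies measured from $E_0$. Then $e^{-Tz}$ is at distance at least $c\gamma e^{-\lambda}\gg e^{-3\lambda/2}$ from the spectrum of $K$. By (10) and a Neumann series, $(1-e^{Tz}K)^{-1}$ is banded. By (9), so is

$$G(z)=(H-E_0-z)^{-1}=\int_0^Te^{-t(H-E_0-z)}dt\;(1-e^{Tz}K)^{-1}.$$

Contour integration shows that $Q$ and $Q'=dQ/ds$ are banded. The product form of the group gives $Q\Pi_rQ\ge\frac34Q$. Thus $Q=Q\Pi_rQ\,(Q\Pi_rQ)^{-1}$, with the inverse taken on the range of $Q$. This proves (8).

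*Step 2: evolution.* We use the usual first-order adiabatic construction [14]. The solution of $i\phi'=(\tau\mathcal H+i[Q',Q])\phi$ stays in the range of $Q$. The banded operator

$$Y=-\frac1{2\pi}\oint G\,Q'\,G\,dz$$

satisfies $[\mathcal H,Y]=i[Q',Q]$. For $\tilde\phi=(1+Y/\tau)\phi$ we therefore have

$$(i\partial_s-\tau\mathcal H)\tilde\phi=\frac i\tau\big(Y'+Y[Q',Q]\big)\phi .\tag{11}$$

The right side has norm at most $(N/\gamma)^C/\tau=\tau^{-1+o(1)}$. Duhamel's formula gives the claim in $\Gamma$.

By (8) and bandedness, $\|[\mathcal H,\Pi_{R/2}]\tilde\phi\|\le\tau^{-3}$ once $A$ is large. So $\Pi_{R/2}\tilde\phi$ also solves the Schrödinger equation in $\Gamma$ with residual $\tau^{-1+o(1)}$. Apply (2) with $k=R/2-2$, for which $\eta_k\le\tau^{-3}$. The transplant then solves the equation in $B_L$ with a residual of the same size, whatever $L$ is. A second use of Duhamel's formula finishes the proof. ∎

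**A Crossing That Stops the Ascent –** The lower bound in the theorem requires a lower bound on one many-body avoided crossing. We first choose the crossing.

Fix a large odd integer $m$ and a small $\delta_0>0$, both independent of $\delta$. Tile space with translates of $B_{r_0}$, where $r_0=\lceil2\delta\ell\rceil$. Define $r_i$ by $2r_i+1=m^i(2r_0+1)$, and let $n$ be the largest index with $r_n\le\delta_0\ell$. Include these tiles, their unions $B_{r_i}$, and $\Lambda',\Lambda$ in the family of (P1).

For this selection only, give the origin an independent random field. The gaps of the tiles are then independent and identically distributed, with a continuous law by the scaling argument above. With high probability all are at most $\ell^{-d}\ln\ell\ll\varepsilon$, since each tile contains a correspondingly small field.

Consider the events "the smallest tile gap in $B_{r_{i+1}}$ occurs in $B_{r_i}$". As for records of an i.i.d. sequence, they are independent, and each has probability $m^{-d}$. Thus, except with probability

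$$(1-m^{-d})^{\lfloor n/2\rfloor}+m^{-dn/2}\le C\delta^c,\tag{12}$$

one of them occurs for some $i\ge n/2$, and the minimizing tile is not the central one.

Put $r=r_{i+1}$. The gap of the minimizing tile is within $\eta$ of the gap $\omega_*$ of one of its cells, which we call the *stopping cell*. Every non-origin cell has a gap at least that of its tile. Together with (6), this gives the following.

> The stopping cell lies in $B_{r/m}$. Every other non-origin cell in $B_r$, including those in the central tile, has gap at least $\omega_*+\gamma$.

The level $\omega_*$ is odd, so it is the bottom of a band, the *stopping band*. Define the *window* of a band as the range of $s$, with $v<0$, in which $\Delta$ is within $\gamma/2$ of the interval spanned by the band.

**Lemma 5.** *Throughout the window of the stopping band, consider the group formed in $\Lambda$ by that band and the driven level. Its lowest level is separated from all other even levels by at least $\tau^{-1/10}$.*

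*Proof.* In the smaller box $B_r$, the same product states give the lowest even levels. Transplant the group there through $B_{r/2}$. By (2) and (8), the ordered eigenvalues of the two groups agree to within

$$e^{o(\ell)-c_1r},\tag{13}$$

where $c_1$ does not depend on $m\ge5$. It remains to bound the lowest spacing in $B_r$.

Conjugate by $X_0$. For the rest of this proof, $\psi$ is the ground state of $H(|v|)$ on $B_r$. Let $\phi_1,\phi_2$ be its two lowest odd states, with excitation energies $\omega_1,\omega_2$. In the window we have $\omega_1\ge\ell^{-d-1}/2$ and $\ell^{-d-2}\le|v|\le1$. In particular, (3) still holds.

Use the $Z$ basis $|I\rangle=\prod_{x\in I}X_x|\emptyset\rangle$, where $|\emptyset\rangle$ has all $Z_x=1$. The off-diagonal matrix elements are $-J_e$, between $I$ and $I\triangle e$ for a bond $e$. So $\psi$ and $\phi_1$ are positive on their parity sectors.

These amplitudes are correlations of the Ising model on $B_r\times(-\infty,0]$ with a free boundary. With $\sigma_I$ the product of the spins in $I$ at time zero,

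$$\frac{\psi(I)}{\psi(\emptyset)}=\langle\sigma_I\rangle,\qquad\frac{\phi_1(I)}{\psi(\emptyset)}\propto\lim_{t\to\infty}e^{\omega_1t}\langle\sigma_I\sigma_y(-t)\rangle .$$

The proportionality constant is positive and independent of $I$. We apply two inequalities for zero-field pair ferromagnets [15]. Griffiths' inequality is $\langle\sigma_I\sigma_{I'}\rangle\ge\langle\sigma_I\rangle\langle\sigma_{I'}\rangle$. Newman's inequality is $\langle\sigma_I\sigma_y\rangle\le\sum_{x\in I}\langle\sigma_{I\setminus x}\rangle\langle\sigma_x\sigma_y\rangle$ for odd $I$. With $\alpha_x=\phi_1(\{x\})/\psi(\emptyset)$, they give the entrywise bounds

$$\alpha_xX_x\psi\ \le\ \phi_1\ \le\ \sum_y\alpha_yX_y\psi,\qquad\psi(I\triangle e)\ge q\,\psi(I).\tag{14}$$

Here $q=q(W)>0$ is the boundary correlation of an isolated bond with fields $W$ and coupling $1/2$.

Taking norms in (14), some site $x_0$ has $\alpha_{x_0}\ge1/|B_r|$. Put $\tilde\psi=X_{x_0}\psi$, so that $\langle\phi_1|\tilde\psi\rangle\ge1/|B_r|$.

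Let $\mathcal C$ be the union of the origin cell and the stopping cell. Up to $\eta$, both $\phi_1$ and $\phi_2$ are functions of the two cores multiplying $\psi$. If $x_0\notin\mathcal C$, Lemma 1 applied to opposite core configurations would bound the conditional mean of $\sigma_{x_0}$ by $\eta$. That would force $\langle\phi_1|\tilde\psi\rangle\le\eta$. Hence $x_0\in\mathcal C$.

Write $\phi_2(I)=f(I)\phi_1(I)$ and $\bar f=\sum_If(I)\tilde\psi(I)^2$. We compare Dirichlet forms, as for Markov chains [16]:

$$\begin{aligned}\omega_2-\omega_1&=\tfrac12\sum_{I,e}J_e\,\phi_1(I)\phi_1(I\triangle e)\,[f(I)-f(I\triangle e)]^2\\&\ge\alpha_{x_0}^2\,\omega_1\,\|(f-\bar f)\tilde\psi\|^2 .\end{aligned}\tag{15}$$

For the inequality, replace $\phi_1$ by $\alpha_{x_0}\tilde\psi$. After the relabeling $I\to I\triangle\{x_0\}$, the sum is the Dirichlet form of the even sector, whose gap is at least $\omega_1$.

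To bound the last norm, join $\mathcal C$ by a tree with $n_{\mathcal C}\le dr/m+o(\ell)$ bonds. For odd $I\subset\mathcal C$, the set $I\triangle\{x_0\}$ is a symmetric difference of distinct tree bonds. So (14) gives $X_I\psi\le q^{-n_{\mathcal C}}\tilde\psi$, where $X_I=\prod_{x\in I}X_x$. For $\phi=\phi_2-\bar f\phi_1=(f-\bar f)\phi_1$, the Cauchy–Schwarz inequality yields

$$|\langle\phi|X_I\psi\rangle|\le q^{-n_{\mathcal C}}\|(f-\bar f)\tilde\psi\|.$$

On the other hand, $\|\phi\|\ge1$, and $\Pi^v_{\mathcal C}\phi=\sum_Ig_IX_I\psi$ has overlap at least $\|\phi\|^2/2$ with $\phi$. By (3),

$$\sum_I|g_I|\le\ell^{C|\mathcal C|}\|\phi\|=e^{o(\ell)}\|\phi\|.$$

It follows that $\|(f-\bar f)\tilde\psi\|\ge q^{n_{\mathcal C}}e^{-o(\ell)}$. Inserting this in (15),

$$\omega_2-\omega_1\ge q^{2dr/m}e^{-o(\ell)}.$$

Choose $m$ so that $q^{2d/m}\ge e^{-c_1/2}$. Since $r\ge\delta\ell$, this spacing dominates the error (13). Finally choose $\delta_0<\min(1/(10c_1),A)$. The spacing in $\Lambda$ then exceeds $\tau^{-1/10}$. ∎

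**Proof of the Theorem –** Suppose first that $v$ changes sign, and exclude the event in (12). Call a band *near* if its support lies in $\Lambda'$. The stopping band is near. We follow the state in $B_L$ by repeated use of Lemma 4.

1. Outside the windows of near bands, follow the driven level alone, using the box $\Lambda'$. It is isolated there, because the other bands do not occur in $\Lambda'$.

2. In the window of a near band, follow that band together with the driven level, using the box $\Lambda$. By (7), this group is isolated. At the end of the window, the vector splits into a driven part and a band part.

3. Follow the band part separately until the end of the ramp, again using $\Lambda$. It stays isolated, since the whole first family in (7) now lies above it and $\Delta$ never decreases.

4. In the window of the stopping band, the driven part starts as the lowest level of its group. Apply (11) in $\Lambda$ to this single level. By Lemma 5, it is followed with error at most $C\tau^{-1+3/10}$. At the end of the window this level belongs to the band, so no driven part remains.

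There are $O(N)$ steps. Each costs $\tau^{-1/2}$ for the evolution, and $\eta$ for passing between boxes through the product states. The total error tends to zero. Up to a phase,

$$\Psi_\tau=X_0f_0\,F\,\Omega_0+o(1).\tag{16}$$

Here $f_0$ represents the ground state of the origin cell at field $|v(1)|$. The function $F$ is a combination of products $\prod_jf_j$ from near bands no higher than the stopping band. Their supports are nonempty, because they are odd. They lie in $\Lambda'$, and they avoid the central tile, whose cells are too high in energy.

We next identify $X_0f_0\Omega_0$. By Lemma 1, the ground states at field $|v(1)|$ of $B_L$ and of the origin cell give the same law to the origin core, up to $\eta$. The ratio estimate of Lemma 3 and part (ii) of that lemma then give

$$X_0f_0\Omega_0=\Omega_1+O(\eta).\tag{17}$$

For (a), the function multiplying $\Omega_0$ in (16) depends only on spins in $B_{A\ell}$. Lemma 3(iii) gives $D_\tau(2A\ell)\to0$. Since $A$ does not depend on $\delta$, the exceptional probability (12) can be made arbitrarily small.

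For (b), the projector $\Pi_{3\delta\ell/2}$ fixes $\Omega_0$. By (∗) and (16), it annihilates $\Psi_\tau$ up to $o(1)$. By Lemma 3(i), it can be measured outside $B_{\delta\ell}$ with error $o(1)$. Hence $D_\tau(\delta\ell)=1-o(1)$.

Inside $B_{\delta\ell}$, Lemma 3(iii) shows that $F\Omega_0$ and $\Omega_0$ agree to within $e^{o(\ell)-c\delta\ell}$. Multiplying by $X_0f_0$, whose norm is $e^{o(\ell)}$ by (3), keeps this error small. Equation (17) completes (b).

If $v$ keeps its sign, step 1 covers the whole ramp and gives $\Psi_\tau=f_0\Omega_0+o(1)$ up to a phase. Equation (17), without $X_0$, gives (c). Lemma 3(iii) gives (a). ∎

**Discussion and Outlook –** Suppose the origin has the same random field as the other sites, and the drive raises it by $v_0\le W$. The field then changes sign with probability exactly $v_0/2W$. By the theorem, this is the limiting probability of a non-local response. KNS found the same value for free fermions at leading order in strong disorder. Here it receives no correction from the interactions, in any dimension.

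The logarithmic law also does not require many-body localization at finite energy density. The state reached by the drive has a total excitation energy that vanishes as $\tau\to\infty$. It explores only $\tau^{o(1)}$ levels, and their resonances can be excluded directly. This is why the proof works for $d\ge2$.

The result concerns a ground state, a $\mathbb Z_2$ charge and ferromagnetic couplings at strong disorder. We do not determine the limiting distribution of the transfer distance divided by $\ln\tau$. The KNS predictions for highly excited interacting states are not addressed.

## Supplementary Material: Proof of Proposition 2

Multiscale decay for this percolation process goes back to Refs. [11, 17]. We need the density of slow regions with an exponent close to one, so we give a complete argument. It uses a hierarchy of isolated clusters in the manner of Fröhlich and Spencer [18]. We also use the Harris and BK inequalities for continuous-time percolation [19]. The first says that decreasing events are positively correlated. The second bounds the probability of disjoint connections by the product of their probabilities.

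Let $\nu$ be the maximal degree. Bonds have length at most $2$. We choose constants $M$, then $\Theta$, then $W$ sufficiently large.

*Islands –* Call $x\ne0$ *bad* if $h_x<M$, and give it weight $u_x=1+\ln(M/h_x)$. The origin counts as bad. For a set $S$ of bad sites, put

$$U(S)=\sum_{x\in S\setminus0}u_x,\qquad\hat U(S)=U(S)+3|S|.$$

Let $R_0=1$ and $R_j=8^j\Theta R_{j-1}$. The $R$-components of a set are formed by linking sites at distance at most $R$.

Let $\mathcal D_1$ be the set of bad sites in $\mathbb Z^d$. A *$j$-island* is an $R_j$-component of $\mathcal D_j$ that avoids the origin and has $U\le2^j$. Removing all $j$-islands from $\mathcal D_j$ defines $\mathcal D_{j+1}$.

Every $R_i$-component of $\mathcal D_{i+1}$ that avoids the origin has $U>2^i$. A $j$-island is therefore a single $R_{j-1}$-component, and its diameter is at most $2^jR_{j-1}$.

*Counting –* Let $S$ be a finite $R_j$-component of $\mathcal D_j$. For $i<j$, its minimal spanning tree has at most $\min(|S|,2^{-i}U(S))$ edges longer than $R_i$. Since $\sum_i2^{-i}\ln R_{i+1}<\infty$, the edge lengths obey

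$$(d+1)\sum_e\ln|e|\le\kappa U(S)+C|S|.\tag{S1}$$

Call a finite set of bad sites *admissible* if some spanning tree satisfies (S1). This depends only on the fields in the set.

Put $\theta=1-2\kappa$. For $x\ne0$,

$$\mathbb E\big[e^{(\theta+\kappa)u_x};\,x\text{ bad}\big]\le\frac{eM}{\kappa W}.$$

The sum of $\prod_e|e|^{-d-1}$ over trees with $n$ vertices containing a given site is at most $C^n$. Combining these bounds with (S1), for large $W$,

$$\sum_{S\ni x}\mathbb E\big[e^{\theta\hat U(S)};\,S\text{ admissible}\big]\le C.\tag{S2}$$

The argument for (S1) also covers finite $R_j$-connected unions of components from the previous level. So (S2) shows, by induction on $j$, that all components are almost surely finite.

*Slab bound –* Let $S\subset\mathcal D_j$, and let $\Gamma\supset S$ be a finite subsystem with no other sites of $\mathcal D_j$. Assume that each neighbor $x$ of $S$ in $\Gamma\setminus S$ satisfies

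$$\sum_y\int dt\;\mathbb P\big[(x,0)\leftrightarrow(y,t)\text{ in }\Gamma\setminus S\big]\,e^{|x-y|}\le\frac{16}M.\tag{S3}$$

Assume also that $\Gamma\setminus S$ crosses a slab of thickness $t_0\ge1$ with probability at most $1/2$. Then

$$\mathbb P[\Gamma\text{ crosses a slab of thickness }t]\le e^{1-pt/t_0},\qquad p=e^{-\hat U(S)}.\tag{S4}$$

If $0\in S$, the number $p$ carries an extra factor $\min(|v|,1)/M$.

To prove this, impose three kinds of decreasing event in a slab of thickness $t_0$.

1. For each $x\in S$, the first mark below the top of line $x$ is a cut, within unit time. This has probability at least $\min(h_x,M)/4M$, with $h_0=|v|$.
2. For each $y\in\Gamma\setminus S$, the top of line $y$ is not connected, within the slab and avoiding $S$, to a bridge into $S$. By (S3), for large $M$, each failure probability is at most $1/2$ and their sum is at most $|S|/4$.
3. The slab is not crossed in $\Gamma\setminus S$.

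Together these events prevent a crossing. By the Harris inequality, their joint probability is at least $p$. Disjoint slabs are independent, which gives (S4).

*Induction on scales –* Fix a finite subsystem $\Gamma$. Let $V_j$ be the largest $\hat U$ among $j$-islands meeting $\Gamma$, or zero if there is none. Thus $V_j\le2^{j+2}$. Set

$$\mu_j=1+2^{-j},\qquad t_1=1,\qquad t_{j+1}=2R_je^{V_j}t_j,\qquad\xi_j=2^{-j}R_j,$$

and define

$$\chi_j(x)=\sum_y\int dt\;\mathbb P\big[(x,0)\leftrightarrow(y,t)\text{ in }\Gamma\setminus\mathcal D_j\big]\,e^{\mu_j|x-y|+|t|/t_j}.$$

Let $A_j=\max(1,\sup_x\chi_j(x))$. We claim that

$$\ln A_{j+1}\le\frac{\xi_j}{100},\qquad\chi_j(x)\le\frac{16-2^{4-j}}M\ \text{ for }x\text{ adjacent to }\mathcal D_j.\tag{S5}$$

For $j=1$, all remaining cut rates are at least $M$. Summing over self-avoiding paths gives $\chi_1\le8/M$, so $A_1=1$.

For the inductive step, take a $j$-island $S$ and its $R_j/2$-neighborhood, both intersected with $\Gamma$. Condition (S3) holds by (S5). A cluster that crosses a slab of thickness $t_0$ has length at least $t_0/2$ in the far half of the slab. So the bound on $A_j$ verifies the second assumption with $t_0=R_jt_j$.

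By (S4), connections from $S$ to $S$ inside this neighborhood, weighted as in $\chi_{j+1}$, sum to at most

$$I_j=2e\cdot2^j\,e^{2^{j+1}R_{j-1}}\,t_{j+1}\le e^{\xi_j/200}.$$

The last inequality holds for large $\Theta$, because $\ln t_{j+1}\le j\ln(2R_j)+2^{j+3}$.

Now decompose a self-avoiding path in $\Gamma\setminus\mathcal D_{j+1}$. Each time it enters a $j$-island, cut out the piece up to its last visit to that island before it leaves the neighborhood or ends. The remaining pieces lie in $\Gamma\setminus\mathcal D_j$.

A piece between two island visits travels at least $R_j/2-4$. Split it at the bridge where it leaves the neighborhood. Since $\mu_j-\mu_{j+1}=2^{-j-1}$, it contributes at most $CA_j^2e^{-\xi_j/5}$. The BK inequality gives

$$\chi_{j+1}(x)\le\chi_j(x)+CA_j^2I_j\sum_{n\ge0}\big(CA_j^2I_je^{-\xi_j/5}\big)^n .$$

This proves the first bound in (S5). A site adjacent to $\mathcal D_{j+1}$ is at least $R_j-2$ from every $j$-island. For such a site the added term gains another factor $e^{-\xi_j/5}$, and is at most $2^{-j}/M$. This proves the second bound.

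*Choice of the soft set –* Let $j_*$ be the least integer with $2^{j_*-1}\ge2d\ln\ell$. Let $S_0$ be the $R_{j_*-1}$-component of the origin in $\mathcal D_{j_*}$. By (S2), with high probability $\mathcal D_{j_*}\cap\Lambda\subset S_0$ and $\hat U(S_0)\le\ln\ln\ell$.

Put $b=R_{j_*+1}=\exp O((\ln\ln\ell)^2)$. Then $b$, $\prod_{j\le j_*}2R_j$ and $\operatorname{diam}S_0$ are all $\ell^{o(1)}$.

Let $V(x)=\sum_{j<j_*}V_j$, computed for the box of radius $b$ around $x$. Islands of different levels are disjoint, and disjoint sets have independent fields. So (S2) gives $\mathbb E\,e^{\theta V(x)}\le(1+Cb^d)^{j_*}$, and

$$\mathbb P[V(x)\ge y]\le\ell^{o(1)}e^{-\theta y}.\tag{S6}$$

Define

$$\mathcal S=(S_0\cap\Lambda)\cup\{x\in\Lambda:V(x)\ge(d-\kappa)\ln\ell\}.$$

By (S6), with high probability $V\le(d+\frac12)\ln\ell$ throughout $\Lambda$, and $V\le\frac15\ln\ell$ on $B_{4w}$. These bounds and first-moment estimates from (S6) give (P1).

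Suppose now that $\Gamma\subset\Lambda\setminus S_0$ and $V\le\bar V$ on $\Gamma$. Chop a path each time it leaves the box of radius $b$ around the start of its current piece. Apply (S5) inside each box. Lowering the spatial rate to $1/2$ gains a factor $Ce^{-b/2}$ for each completed piece. The BK inequality then gives

$$\sum_y\int dt\;\mathbb P\big[(x,0)\leftrightarrow(y,t)\text{ in }\Gamma\big]\,e^{|x-y|/2+|t|/\bar t}\le2e^{R_{j_*}},\qquad\bar t=\ell^{o(1)}e^{\bar V}.\tag{S7}$$

Taking $\bar V=(d-\kappa)\ln\ell$ proves (P3). Taking $\bar V=(d+\frac12)\ln\ell$ proves (P4) for non-origin cells.

For the origin cell, take $\bar V=\frac15\ln\ell$. Apply (S4) with $S=S_0$, or with $S=S_0\setminus0$ when the origin is deleted, and with $t_0=b\bar t$. This proves the rest of (P4).

Finally, apply (S4) to $\Lambda$ with $S=S_0$ and $|v|\ge1/\ell$. The cluster of $(x,0)$ leaves the time window $|t|\le k\ell^{d+2}$ with probability at most $2e^{1-k}$.

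If the cluster stays in this window and reaches distance $k$, it contains a path avoiding $S_0$ that spans a distance at least $(k-\operatorname{diam}S_0)/2-2$. This path starts at $(x,0)$ or at a bridge out of $S_0$. The expected number of bridges out of $S_0$ in the window is at most $Ck\ell^{d+2}|S_0|$, and they are independent of the percolation off $S_0$. So (S7) bounds the total probability by $\eta_k$. A path stopped at the origin does not use the cuts on that line, which gives the second half of (P2). ∎
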